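\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\A}{{\mathscr A}}
\newcommand{\D}{{\mathscr D}}
\newcommand{\OO}{{\mathscr O}}
\newcommand{\al}{\alpha}
\newcommand{\dd}{\partial}
\newcommand{\ddd}{{\rm d}}
\newcommand{\Om}{\Omega}
\newcommand{\ges}{\geqslant}
\newcommand{\les}{\leqslant}
\newcommand{\sect}[1]{\par\bigskip\bigskip\centerline{\bf #1}\par\nobreak\bigskip\noindent}
\newcommand{\hd}[1]{\par\medskip\noindent{\bf #1}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\large Bernstein-Sato Roots and the Length of $\D f^{-\al}$}
\smallskip
\centerline{\large for Hyperplane Arrangements}
\bigskip\bigskip
{\narrower\small\noindent
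{\bf Abstract.} Let $f$ define a reduced central hyperplane arrangement, and let $-\al$ be a root of its Bernstein-Sato polynomial. We answer for arrangements the question of N.\,Budur and U.\,Walther whether $\D f^{-\al}$ is then strictly larger than $\D f^{1-\al}$. The answer is negative for every rational $\al\in(0,1)$. It is negative even for free arrangements for every rational $\al\in(0,\frac12)$, and there are free counterexamples of rank~4. These ranges are optimal: the answer is positive for $\al\ges1$, for free arrangements with $\al\ges\frac12$, and in rank at most~3. The root $-n/d$ can fail to contribute even when it is a pole of Igusa's zeta function. We show also that the intersection lattice does not determine whether $\D f^{-n/d}$ is simple.\par}

\sect{Introduction}%
Let $f$ be a polynomial in $n$ variables, $b_f(s)$ its Bernstein-Sato polynomial, and $\D$ the ring of algebraic differential operators on $\C^n$. The functional equation shows that the inclusion
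\begin{equation}\tag{1}
\D f^{1-\al}\subset\D f^{-\al}
\end{equation}
is an equality unless $b_f(-\al)=0$. We say that a root $-\al$ {\it contributes} if (1) is strict, that is, if the length of $\D f^{-\al}$ exceeds that of $\D f^{1-\al}$. N.\,Budur and U.\,Walther asked whether every root contributes, see \cite{Sa21}. If so, the roots of $b_f(s)$ could be read off from these lengths.

For isolated singularities the situation is understood. T.\,Bitoun and T.\,Schedler \cite{BiSc} computed the lengths in the weighted homogeneous case. M.\,Saito \cite{Sa22} computed them in general, in terms of the saturated Brieskorn lattice modulo the image of the nilpotent part of the monodromy. Every root contributes when the monodromy is semisimple, and there is a counterexample without this hypothesis \cite{Sa21}. For non-isolated singularities there are sufficient conditions, see \cite{Sa21}, \cite{LY}.

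Hyperplane arrangements are a basic test case among non-isolated singularities. They are homogeneous at every point, so all their local Milnor monodromies have finite order. Their roots are also central to the monodromy conjecture: D.\,Davis and R.\,Yang \cite{DY} and L.\,Wu \cite{Wu} recently proved the conjecture of \cite{BMT} that $-n/d$ is a root for every essential indecomposable arrangement of degree $d$. In this paper arrangements are always {\it reduced\/} and {\it central.} Our main result is the following.

\hd{Theorem 1.} {\it {\rm(i)} For any finite set $A\subset\Q\cap(0,1)$, there is an arrangement $f$ defined over $\Q$ such that for every $\al\in A$
\begin{equation}\tag{2}
b_f(-\al)=0,\quad\text{but}\quad\D f^{-\al}=\D f^{1-\al},\ \text{and this module is simple.}
\end{equation}
{\rm(ii)} For any $\al\in\Q\cap(0,\frac12)$, there is a free arrangement satisfying {\rm(2)}. It can be chosen of rank $4$ if $1/\al$ is an integer.}
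\medskip

For instance, (2) holds with $\al=n/d=\frac13$ for the free arrangement
\begin{equation}\tag{3}
f=x_1(x_2-x_1)(x_2-2x_1)\,(y_1-x_1)\,y_1\textstyle\prod_{i=1}^7(y_2-iy_1).
\end{equation}
We know of no earlier counterexample among arrangements.

For an edge $W$ of an arrangement, let $r_W$ be its codimension and $d_W$ the number of hyperplanes containing it. Set
\begin{equation}\tag{4}
e_W:=r_W-\al\,d_W.
\end{equation}
The phenomenon in Theorem~1 is caused by dense edges (see 1.1) for which $e_W$ is a {\it positive integer.} The next theorem shows that there is no other cause, and that the three bounds $1$, $\frac12$, $4$ in Theorem~1 are optimal.

\hd{Theorem 2.} {\it A root $-\al$ of the Bernstein-Sato polynomial of an arrangement contributes in each of the following cases\,$:$

{\rm(a)} $\al\ges1$.

{\rm(b)} The rank is at most $3$.

{\rm(c)} The arrangement is free and $\al\ges\frac12$.

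{\rm(d)} No dense edge $W$ satisfies $e_W\in\Z_{>0}$.}
\medskip

Case (a) is a formal consequence of \cite{Ka} and \cite{Sa16}, and we claim no priority for (b), compare \cite{BSY}, \cite{Sa21}. For $\al=n/d$, the non-vanishing used in (d) goes back to B.\,Xie and C.\,Yu \cite{XY}.

Outside these cases the question has no combinatorial answer. For $c\in\C\setminus\{\pm1\}$, set
\begin{equation}\tag{5}
f_c:=(x_1^2-z^2)\,x_2\,(x_1+x_2-cz)\,(y_1-z)\textstyle\prod_{i=1}^{15}(y_2-iy_1).
\end{equation}

\hd{Theorem 3.} {\it The arrangements $f_c$ in $\C^5$ have the same intersection lattice, and $-n/d=-\frac14$ is a root of $b_{f_c}(s)$ for every $c$. The length of $\D f_c^{-1/4}$ is $1$ if $c=0$, and $2$ otherwise.}
\medskip

A root which does not contribute also escapes several standard ways of detecting roots. This can happen for a root predicted by the monodromy conjecture.

\hd{Corollary 1.} {\it Let $f=x_1x_2x_3(x_1-x_2-x_3)(y_1-x_1)\prod_{i=1}^{15}(y_2-iy_1)$. Then $-n/d=-\frac14$ is a root of $b_f(s)$, and a pole of Igusa's $p$-adic zeta function for every prime $p>15$. However\,$:$

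{\rm(i)} The form $\ddd x\,\ddd y/\ddd f$ is exact on the Milnor fiber $f^{-1}(1)$.

{\rm(ii)} The distribution $|f|^{2s}$ on $\C^5$ has no pole at $s=-\frac14$.

{\rm(iii)} For $p\gg0$, none of the invariants $\nu_f^J(p^e)$ of \cite{MTW} is congruent to $-\frac14$ modulo $p$.}
\medskip

Thus the $n/d$-conjecture cannot be proved in general by showing that this form has nonzero class, as was done in special cases in \cite{Wa}, \cite{BSY}, \cite{XY}.

The examples have the shape $g(x)(y_1-x_1)h(y)$. The integral of $|f|^s$ over a real chamber contains the Beta factor $\int_0^1z^{e-1}(1-z)^{-\al}\ddd z$ at $s=-\al$. This factor is positive, which produces the root. But if $e$ is a positive integer, its integrand has a primitive in $\C[z](1-z)^{1-\al}$, and this prevents the root from contributing.

Section~1 contains a criterion for a section to lie in the minimal extension. Theorems~1--3 are proved in Section~2. Section~3 contains the proof of Corollary~1 and a remark on what remains open.

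\sect{1. Preliminaries}%
Here we fix the notation, and translate the problem into one about exact forms.

\hd{1.1. Dense edges.} Let $\A$ be an arrangement in $\C^n$, defined by $f=\prod_{H\in\A}\ell_H$ of degree $d$. An {\it edge\/} $W$ is the intersection of a non-empty subset of $\A$. The hyperplanes containing $W$ form an essential arrangement $\A_W$ in $\C^n/W$, with equation $f_W$. The edge is {\it dense\/} if $\A_W$ is indecomposable. We call a dense edge {\it resonant\/} if $e_W\in\Z$.

Blowing up the dense edges in order of increasing dimension gives a log resolution, with one divisor $E_W$ for each dense edge, see \cite{STV}, \cite{DCP}. The orders of $f$ and $\ddd x$ along $E_W$ are $d_W$ and $r_W-1$. By \cite{Ka}, \cite{Li}, every root of $b_f(s)$ has the form $-(r_W+j)/d_W$ with $W$ dense and $j\in\N$. Hence
\begin{equation}\tag{1.1.1}
b_f(-\al)=0\ \Longrightarrow\ e_W\in\Z_{\les0}\ \text{for some dense edge}\ W.
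\end{equation}

\hd{1.2. The minimal extension.} From now on $\al\in\Q\cap(0,1)$, except in the proof of Theorem~2\,(a). In particular hyperplanes are not resonant. Set $\OO:=\C[x]$ and
$$L:=\OO[f^{-1}]f^{-\al}.$$
This is a holonomic $\D$-module, graded by the eigenvalues of the Euler field. It is torsion-free of rank 1 over $\OO$, so it has a unique simple submodule $I$. The quotient $L/I$ is supported on $f^{-1}(0)$.

By a {\it monomial\/} we mean an element $u=\prod_H\ell_H^{a_H}\in L$ with $a_H\in\Z-\al$. We put
$$e_W(u):=r_W+\textstyle\sum_{H\supset W}a_H\,\in\,e_W+\Z.$$

\hd{Lemma 1.2.} {\it The support of the image $\bar u\in L/I$ of a monomial $u$ is contained in the union of the dense edges $W$ with $e_W(u)\in\Z_{\les0}$.}

\medskip\noindent{\it Proof.} Let $p$ be a general point of an irreducible component $S$ of the support. Let $V$ be the smallest edge through $p$, so that $S\subset V$. If $\xi$ is a constant vector field parallel to $V$, then $\xi u\in\OO_pu$. So the annihilator of $\bar u$ in the local ring $\OO_p$ is stable by $\xi$. It follows that $S=V$, and that $\bar u$ is killed near $p$ by a power of the ideal of $V$.

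Let $W\supset V$ be the dense edge given by an indecomposable component of $\A_V$, and set $r=r_W$. Choose linear coordinates such that $W=\{x_1=\cdots=x_r=0\}$ and the other components of $\A_V$ involve only $x_{r+1},\dots,x_n$. For $\theta=\sum_{i\les r}x_i\dd_i$ we have
$$\theta u=(e_W(u)-r+\varphi)\,u\quad\text{with}\quad\varphi\in(x_1,\dots,x_r)\OO_p.$$
Multiply $\bar u$ by a product of $j$ of the variables $x_1,\dots,x_r$, with $j$ maximal such that the result $v$ is nonzero at $p$. Then $x_iv=0$ for $i\les r$, hence $\theta v=-rv$. On the other hand $\theta v=(e_W(u)-r+j)v$. Thus $e_W(u)=-j$, and the lemma is proved.
\medskip

Since $e_W(f^{1-\al})>0$ for every $W$, we get $\D f^{1-\al}=I$. Therefore
\begin{equation}\tag{1.2.1}
\D f^{-\al}=\D f^{1-\al}\iff f^{-\al}\in I\iff\D f^{-\al}\ \text{is simple}.
\end{equation}

\hd{Remark 1.2.} If these conditions hold for $f$, they hold for $f_W$ for every edge $W$. Indeed, near a general point of $W$ we get $f_W^{-\al}=Pf_W^{1-\al}$ with $P$ an analytic differential operator. We may delete from $P$ the terms containing derivatives along $W$, restrict its coefficients to a transversal slice, and take its homogeneous part of degree $-d_W$.

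\hd{1.3. Exact forms.} Set $\dd L:=\sum_i\dd_iL$. Let $L'\subset L$ be the submodule of elements whose image in $L/I$ is supported in $\{0\}$.

\hd{Lemma 1.3.} {\it Let $u\in L$ be homogeneous of degree $-n-j$ with $j\in\N$.

{\rm(i)} If $j=0$ and $u\in I$, then $u\in\dd L$.

{\rm(ii)} If $j=0$ and $u=\sum_i\dd_iu_i$ with $u_i\in L'$, then $u\in I$.

{\rm(iii)} If $u\in L'$ and $Pu\in I$ for all homogeneous $P\in\OO$ of degree $j$, then $u\in I$.}

\medskip\noindent{\it Proof.} We have $I=\D f^{1-\al}\subset\OO f^{1-\al}+\dd L$, and the first summand lies in positive degrees. This gives (i). By Kashiwara's equivalence, $L'/I=\C[\dd_1,\dots,\dd_n]\otimes_\C B$, where $B$ is the subspace killed by all the $x_i$. The Euler field acts on $B$ by $-n$. Hence $L'/I$ vanishes in degree $1-n$, which gives (ii). A nonzero element of $L'/I$ of degree $-n-j$ is not killed by all forms of degree $j$, which gives (iii).
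\medskip

Let $U\subset\PP^{n-1}$ be the complement of the arrangement, and $\Om$ the contraction of $\ddd x$ with the Euler field. For $u\in L$ of degree $-n$, the form $u\Om$ descends to a twisted algebraic $(n{-}1)$-form on $U$. By Cartan's formula it is exact if $u\in\dd L$. Lemma~1.3\,(i) then gives
\begin{equation}\tag{1.3.1}
\begin{gathered}
f^{-\al}\notin I\ \ \text{if}\ \ Pf^{-\al}\Om\ \text{is not exact on}\ U\\
\text{for some homogeneous $P\in\OO$ of degree}\ \al d-n.
\end{gathered}
\end{equation}

\hd{Remark 1.3.} If $h\in\C[t]$ is square-free of degree $m\ges2$, then $h^{-\al}\ddd t$ is not exact. Indeed, comparing orders at the roots, a primitive would have the form $Rh^{1-\al}$ with $0\ne R\in\C[t]$. Its derivative has degree at least $m(1-\al)-1$, which is greater than $-m\al$.

\sect{2. Proof of the main theorems}%
We first construct the counterexamples, and then treat the positive cases and the family (5).

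\hd{2.1. The construction.} Let $g(x_1,\dots,x_r)$ define an essential indecomposable arrangement of degree $k$, and let $h(y_1,y_2)$ be a square-free form of degree $m\ges3$. Set
\begin{equation}\tag{2.1.1}
f:=g(x)\,(y_1-x_1)\,h(y),\qquad n=r+2,\qquad d=k+m+1.
\end{equation}
We assume that
\begin{equation}\tag{2.1.2}
e:=r-\al k\in\Z_{>0},\qquad\al d-n\in\N.
\end{equation}
In particular $\al(m+1)\in\Z$.

\hd{Proposition 2.1.} {\it Assume moreover that

{\rm(a)} $x_1$ divides $g$, and no dense edge $V\ne0$ of $g$ is resonant,

{\rm(b)} either $y_1$ does not divide $h$, or $\al<\frac12$ and $e_V>0$ for every dense edge $V$ of $g$.

\noindent Then $f^{-\al}\in I$.}

\medskip\noindent{\it Proof.} Let $W$ be a dense edge of $f$ of codimension at least 2. If $W\not\subset\{y_1=x_1\}$, it comes from a dense edge of $g$ or of $h$. Otherwise $y_1-x_1$ is a linear combination of the other factors of $f$ vanishing on $W$. In this case $W$ is the product of an edge $V\subset\{x_1=0\}$ of $g$ and an edge of $h$ contained in $\{y_1=0\}$. Here $V$ is dense, since a component of $g_V$ not containing $x_1$ would split off from $f_W$. So $W$ occurs in the following list, where $V$ is a dense edge of $g$, contained in $\{x_1=0\}$ in the last two columns:
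$$\begin{array}{c|c|c|c|c}
W&V\times\C^2&\C^r\times0&V\times0&V\times\{y_1=0\}\\ \hline
e_W&e_V&2-\al m&e_V+2-\al(m+1)&e_V+1-2\al
\end{array}$$
The last column occurs only if $y_1$ divides $h$. By (a), a resonant edge $W\ne0$ is either $W_0:=0\times\C^2$ or belongs to the last column. In both cases $e_W>0$, by (2.1.2) and (b). Hence $f^{-\al}\in L'$ by Lemma~1.2.

By Lemma~1.3\,(iii) it is enough to show that $Pf^{-\al}\in I$ for $P$ of degree $\al d-n$. We may assume $P=P'P''$, where $P'$ is a product of $j$ linear factors of $g$, and $P''$ is a product of linear factors of $h$. Put $a:=e+j\ges1$. Expand $x_1^{a-1}$ in powers of $y_1$ and $y_1-x_1$, and integrate. Since $\al\notin\Z$, we find a form $R(x_1,y_1)$ of degree $a-1$ such that
$$\dd_{x_1}\Psi=x_1^{a-1}(y_1-x_1)^{-\al}\quad\text{for}\quad\Psi:=R\cdot(y_1-x_1)^{1-\al}.$$
The function $w:=x_1^{-a}P'g^{-\al}$ is homogeneous of degree $-r$ in $x$, so that $\sum_i\dd_{x_i}(x_iw)=0$. We thus get
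\begin{equation}\tag{2.1.3}
Pf^{-\al}=\textstyle\sum_{i=1}^r\dd_{x_i}u_i\quad\text{with}\quad u_i:=x_i\,w\,\Psi\,P''h^{-\al}.
\end{equation}
Write $R$ as a form in $x_1$ and $y_1-x_1$. Then each $u_i$ is a linear combination of monomials
$$u=\ell\cdot\Bigl(\frac{y_1-x_1}{x_1}\Bigr)^{\!b}\,Pf^{-\al}\qquad(1\les b\les a),$$
with $\ell$ a linear factor of $g$. For these we have $e_{W_0}(u)=a+1-b\ges1$. If $W$ is in the last column, both $x_1$ and $y_1-x_1$ vanish on $W$, hence $e_W(u)\ges e_W>0$. So $u_i\in L'$ by Lemma~1.2, and $Pf^{-\al}\in I$ by Lemma~1.3\,(ii). Proposition~2.1 follows.

\hd{2.2. Existence of the root.} Let $f$ be as in (2.1.1--2). Here $x_1$ need not divide $g$.

\hd{Proposition 2.2.} {\it Assume that $g,h$ are products of real linear forms, and that the affine arrangement $g(1,x')$ in $\R^{r-1}$ has a bounded chamber $\Delta$ with only normal crossings on its closure. Then $b_f(-\al)=0$.}

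\medskip\noindent{\it Proof.} Let $t_0<t_1$ be consecutive roots of $h(1,t)$. The cone
$$\Gamma:=\bigl\{\,0<x_1<y_1,\ \ (x_2,\dots,x_r)/x_1\in\Delta,\ \ t_0<y_2/y_1<t_1\,\bigr\}$$
is a chamber of $f$. For $\phi\in C_c^\infty(\R^n)$, set $Z(s,\phi):=\int_\Gamma|f|^s\phi$. Let $b_f(s)f^s=P(s)f^{s+1}$ be the functional equation. Integrating by parts for ${\rm Re}\,s\gg0$, we get
$$b_f(s)\,Z(s,\phi)=\pm Z(s+1,P(s)^*\phi).$$
The right-hand side is holomorphic for ${\rm Re}\,s>-1$. Hence every pole of $Z(s,\phi)$ in this half-plane is a root of $b_f(s)$.

The function $y_1$ is proper on the closure of $\Gamma$. So we can take $\phi=y_1^{\al d-n}\chi(y_1)$ on $\Gamma$, where $\chi$ has compact support and equals 1 near 0. Then $Z(s,\phi)$ is equal to
$$\int_\Delta|g(1,x')|^s\ddd x'\cdot\int_0^1\!z^{r+ks-1}(1-z)^s\ddd z\cdot\int_{t_0}^{t_1}\!|h(1,t)|^s\ddd t\cdot\int_0^\infty\!y^{d(s+\al)-1}\chi(y)\,\ddd y.$$
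Since $\al<1$ and $e>0$, the first three integrals converge for ${\rm Re}\,s>-\al-\varepsilon$ with $\varepsilon>0$ small, and they are positive at $s=-\al$. The last one has a pole there. This proves Proposition~2.2.

\hd{2.3. Proof of Theorem 1.} By (1.2.1) it suffices to find $g,h$ satisfying the hypotheses of the two propositions. In each case we choose $m+1$ to be a large multiple of $k$, so that $\al d-n\in\N$.

For (i), choose $k$ with $\al k\in\Z$ and $\al k\les k-2$ for all $\al\in A$. Set $r:=k-1$ and
$$g:=x_1\cdots x_r(x_1-x_2-\cdots-x_r),\qquad h:=\textstyle\prod_{i=1}^m(y_2-iy_1).$$
Then $e\ges1$, the nonzero dense edges of $g$ are hyperplanes, $y_1$ does not divide $h$, and we can take for $\Delta$ the standard simplex.

For (ii), let $k\ges3$ be the denominator of $\al$. Write $k-1=k_2+\cdots+k_r$ with all $k_i=2$, except that $k_r=3$ if $k$ is even. Set
$$g:=x_1g_2\cdots g_r,\quad g_i:=\textstyle\prod_{j=1}^{k_i}(x_i-jx_1),\qquad h:=y_1h',\quad h':=\prod_{i=1}^{m-1}(y_2-iy_1).$$
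The dense edges $V$ of $g$ are the hyperplanes and the coordinate subspaces contained in $\{x_1=0\}$. They satisfy $d_V\les2r_V$, hence $e_V>0$. If $V\ne0$, then $d_V<k$, so $V$ is not resonant. We can take for $\Delta$ a cube. The Euler field and
$$g_i\dd_{x_i}\ \ (2\les i\les r),\qquad(y_1-x_1)(y_1\dd_{y_1}+y_2\dd_{y_2}),\qquad h'\dd_{y_2}$$
are $n$ independent logarithmic vector fields, and the degrees of their coefficients add up to $d$. So $f$ is free by K.\,Saito's criterion \cite{OT}. If $\al=1/k$, we may take instead $r=2$ and $k_2=k-1$, for which $e=1$ and $n=4$. This completes the proof of Theorem~1. (Example (3) is the case $k=3$, $m=8$.)

\hd{2.4. The non-resonant case.} The next assertion is a variant of the main result of \cite{XY}. We deduce it from logarithmic Akizuki-Nakano vanishing, which is used in the same way in \cite{BSZ}.

\hd{Proposition 2.4.} {\it Assume that there is a dense edge $W$ with $e_W\in\Z_{\les0}$ such that no dense edge strictly containing $W$ is resonant. Then $f^{-\al}\notin I$.}

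\medskip\noindent{\it Proof.} By Remark~1.2 we may assume $W=0$. Put $u:=\ell^{\,\al d-n}f^{-\al}$, with $\ell$ a linear factor of $f$. By (1.3.1) it is enough to show that $u\Om$ is not exact.

Let $Y\to\PP^{n-1}$ be the resolution obtained by blowing up the dense edges $V\ne0$, with boundary $E=\sum E_V$. The divisor of $u\Om$ is $\sum(e_V(u)-1)E_V$. Our rank 1 connection on $U$ has a logarithmic extension $M$ with residues $e_V(u)$, and $u\Om$ generates $\Om_Y^{n-1}(\log E)\otimes M$. In particular $M\cong\OO_Y(-K_Y-E)$. No residue is an integer, so $\Om_Y^\bullet(\log E)\otimes M$ computes the twisted de Rham cohomology of $U$. By the spectral sequence of hypercohomology, it suffices to prove
\begin{equation}\tag{2.4.1}
H^q\bigl(Y,\Om_Y^p(\log E)\otimes M\bigr)=0\quad\text{for}\quad p+q<n-1.
\end{equation}
By \cite{AMPW}, this holds if $M\cong\OO_Y(-\lceil B\rceil)$ for an ample $\Q$-divisor $B$ with $\lceil B\rceil-B$ supported on $E$.

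The divisor $K_Y+E$ is nef, since $\Om_Y^1(\log E)$ is generated by the forms $\ddd\log(\ell_H/\ell_{H'})$, as is seen in the charts of \cite{DCP}. Among the bases of $(\C^n)^*$ consisting of forms $\ell_H$, let $a_H$ be the proportion of those containing $\ell_H$. Then $\sum a_H=n$. Moreover
$$\beta_V:=r_V-\textstyle\sum_{H\supset V}a_H>0\qquad(V\ne0),$$
since otherwise every basis would contain $r_V$ forms from $\A_V$, and $\A$ would be decomposable. Computing the divisor of $\prod\ell_H^{-a_H}\Om$, we get $K_Y+E\sim_\Q\sum\beta_VE_V$. As ${\rm Pic}\,U=0$, there is an ample divisor $B_0$ supported on $E$. For small rational $\delta,\varepsilon>0$, the divisor
$$B:=K_Y+E-\delta\bigl(\textstyle\sum\beta_VE_V-\varepsilon B_0\bigr)\,\sim_\Q\,(1-\delta)(K_Y+E)+\delta\varepsilon B_0$$
is ample, and $\lceil B\rceil=K_Y+E$. This gives (2.4.1), and Proposition~2.4 follows.

\hd{2.5. Proof of Theorem 2.} (a) Set $N:=\D[s]f^s$. The roots of $b_f(s)$ are greater than $-2$ by \cite[Thm.\,1]{Sa16}. So $b_f(-\al-j)\ne0$ for all integers $j\ges1$, and then $\D f^{-\al}=N/(s+\al)N$ by \cite[Prop.\,6.2]{Ka}. Hence $\D f^{-\al}/\D f^{1-\al}$ is the cokernel of $s+\al$ on $N/\D[s]f^{s+1}$. It is nonzero, since $b_f(s)$ is the minimal polynomial of $s$ on this module. In the other cases we may now assume $\al<1$.

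(d) There is a resonant edge by (1.1.1). Apply Proposition~2.4 to one of minimal codimension.

(c) For a dense edge $W$, the arrangement $\A_W$ is free and indecomposable. So all its exponents but one are at least 2, see \cite{OT}, and $d_W\ges2r_W-1$. Then $e_W\les\frac12$, and (d) applies.

(b) We may assume that $\A$ is essential. If a dense edge of codimension 2 has $e_W\in\Z_{\les0}$, Proposition~2.4 applies to it. Otherwise (1.1.1) shows that $n=3$, that $\A$ is indecomposable, and that $k:=\al d$ is an integer with $k\ges3$. Let $m_p$ be the multiplicity of the line arrangement at $p\in\PP^2$. By Proposition~2.4 again, we may assume that some point $p_0$ of multiplicity $m\ges3$ is resonant. Then $\al=1/m$, $d=mk$, and no $m_p$ belongs to $\{2m,3m,\dots\}$.

Set $k_p:=\lfloor m_p/m\rfloor$ and $S:=\{p\mid k_p\ges2\}$, so that $m_p\ges mk_p+1$ for $p\in S$. For distinct points we have $m_p+m_q\les d+1$ and $m_p+m_q+m_r\les d+3$. Also $\sum m_p(m_p-1)\les d(d-1)$. For distinct points of $S$ these imply
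\begin{equation}\tag{2.5.1}
k_p+k_q\les k-1,\qquad k_p+k_q+k_r\les k,\qquad\textstyle\sum_{p\in S}k_p^2<k^2.
\end{equation}

Assume first that $k_q\ges k-1$ for some $q\in S$. Then at most $m-1$ lines miss $q$, while $m$ lines pass through $p_0\ne q$. So the line $p_0q$ belongs to $\A$, and every line passes through $p_0$ or $q$. Sending this line to infinity, we get $U=\{g(x)h(y)\ne0\}\subset\C^2$, with $g,h$ square-free of degree at least 2. The form $g^{-\al}h^{-\al}\ddd x\wedge\ddd y$ is not exact by Remark~1.3 and the K\"unneth formula. So (1.3.1) applies, with $P$ a power of the equation of the line at infinity.

Assume now that $k_p\les k-2$ for all $p\in S$. We claim that
\begin{equation}\tag{2.5.2}
T:=\textstyle\sum_{p\in S}k_p(k_p-1)<(k-1)(k-2).
\end{equation}
This is clear if $|S|\les1$, and follows from the first inequality of (2.5.1) if $|S|=2$. For $|S|\ges3$ we argue as in the proof of Noether's inequality. Let $k_1\ges k_2\ges c$ be the three largest $k_p$, so that $k\ges3c$ and $k_1\les k-2c$. If (2.5.2) fails, then $\sum_Sk_p=\sum_Sk_p^2-T\les3k-3$. Hence
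\begin{align*}
T&\les k_1(k_1-c)+k_2(k_2-c)+(c-1)\textstyle\sum_Sk_p\\
&\les(k-2c)(k-3c)+3(c-1)(k-1)\\
&=(k-1)(k-2)-2c(k-3c)-(3c-1),
\end{align*}
which is a contradiction.

By (2.5.2) there is a nonzero form $P$ of degree $k-3$ with multiplicity at least $k_p-1$ at each $p\in S$. After blowing up the multiple points, $Pf^{-\al}\Om$ has order greater than $-1$ along every boundary curve, so it is square integrable. It therefore extends to a nonzero holomorphic 2-form on a smooth compactification of a cyclic covering of $U$. By Hodge theory such a form is not exact on any dense Zariski-open subset. So (1.3.1) applies again. This completes the proof of Theorem~2.

\hd{2.6. Proof of Theorem 3.} Write $f_c=g_c\,(y_1-z)\,h$ with $\deg g_c=4$ and $\deg h=15$. Put $\al=\frac14$ and $G:=g_c^{-1/4}$.

Among $z$ and the four factors of $g_c$, the only dependent triple is $\{x_1-z,\,x_1+z,\,z\}$. A linear relation among the factors of $f_c$ involving $y_1-z$ amounts to an expression of $z$ by factors of $g_c$ together with one of $y_1$ by factors of $h$. So the intersection lattice does not depend on $c$. Apart from hyperplanes and the origin, the dense edges are
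$$W_0=\{x=z=0\},\qquad\{y=0\},\qquad\{x_1=z=y=0\},$$
with $d_W=4,15,18$ respectively. Only $W_0$ is resonant, and $e_{W_0}=2$. Hence $f_c^{-\al}\in L'$. Since it has degree $-5$, its image lies in the subspace $B$ in the proof of Lemma~1.3. So the length of $\D f_c^{-\al}$ is 1 if $f_c^{-\al}\in I$, and 2 otherwise.

\smallskip\noindent{\it Case $c=0$.} The element $K:=z^{-1}\dd_zG=\frac12G/(x_1^2-z^2)$ has degree $-3$. By Euler's identity,
$$\dd_{x_1}(x_1K)+\dd_{x_2}(x_2K)=-\dd_z(zK)=-\dd_z^2G.$$
Setting $w:=(y_1-z)^{7/4}h^{-1/4}$, we get
$$\tfrac{21}{16}f_0^{-1/4}=G\,\dd_z^2w=\dd_z(G\,\dd_zw-zwK)-\dd_{x_1}(x_1wK)-\dd_{x_2}(x_2wK).$$
The terms in parentheses are linear combinations of monomials $u$ with $e_{W_0}(u)\ges1$. They lie in $L'$ by Lemma~1.2, so $f_0^{-\al}\in I$ by Lemma~1.3\,(ii). The root exists by Proposition~2.2, where $z$ plays the role of $x_1$, and $\Delta$ is the triangle with vertices $(0,0),(1,0),(1,-1)$.

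\smallskip\noindent{\it Case $c\ne0$.} By Lemma~1.3\,(i) it suffices to show that $f_c^{-\al}\notin\dd L$. Indeed, (1) is then strict, and in particular $-\al$ is a root. On $\{y_1\ne0\}$, divide the other four coordinates by $y_1$. Up to sign, the form $f_c^{-\al}\ddd x\,\ddd z\,\ddd y$ becomes the exterior product of
$$\ddd y_1/y_1,\qquad h(1,t)^{-1/4}\ddd t,\qquad G\,(1-z)^{-1/4}\ddd x_1\ddd x_2\ddd z.$$
The first two are not exact, see Remark~1.3. By the K\"unneth formula, it remains to exclude a relation
\begin{equation}\tag{2.6.1}
G\,(1-z)^{-1/4}=\dd_{x_1}u_1+\dd_{x_2}u_2+\dd_zu_3,
\end{equation}
with $u_i\in L_g[(1-z)^{-1}](1-z)^{-1/4}$, where $L_g:=\C[x,z][g_c^{-1}]\,G$.

Let $\sigma$ be a Pochhammer loop around $0$ and $-1$ in the line with coordinate $t=x_1/x_2$. Let $T\subset\C^2$ be the torus over $\sigma$ defined by $|x_2|=1$. The function $G|_{z=0}$ has degree $-1$, and has a single-valued branch along $T$. For $v\in L_g$ with Taylor expansion $\sum_jv_j(x)z^j$, set
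$$\tau(v):=\textstyle\sum_jz^j\int_Tv_j\,\ddd x_1\ddd x_2.$$
Only the terms of degree $-2$ in $x$ contribute, so $\tau(v)\in\C[z]$. The map $\tau$ is $\C[z]$-linear, commutes with $\dd_z$, and kills the images of $\dd_{x_1},\dd_{x_2}$. We have $\tau(G)=\kappa z$, where $\kappa$ is a nonzero multiple of
$$c\int_\sigma t^{-1/2}(t+1)^{-5/4}\ddd t,$$
hence of $c\,\Gamma(\frac12)\Gamma(-\frac14)/\Gamma(\frac14)$. So $\kappa\ne0$.

Extend $\tau$ linearly and apply it to (2.6.1). Then $F:=\tau(u_3)$ is a primitive of $\kappa z(1-z)^{-1/4}$ lying in $\C[(1-z)^{\pm1}](1-z)^{-1/4}$. Therefore
\begin{equation}\tag{2.6.2}
F=\kappa\bigl(\tfrac47(1-z)^{7/4}-\tfrac43(1-z)^{3/4}\bigr),\qquad F(0)\ne0.
\end{equation}

On the other hand, expand the powers of $1-z$ in (2.6.1) at $z=0$. Let $u_i^0\in L_g$ be the homogeneous part of $u_i$ of degree $-2$. The left-hand side of (2.6.1) has no term of degree $-3$, so
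$$\eta:=u_1^0\,\ddd x_2\wedge\ddd z+u_2^0\,\ddd z\wedge\ddd x_1+u_3^0\,\ddd x_1\wedge\ddd x_2$$
is closed, and it is homogeneous of degree 0. Its contraction $\eta'$ with the Euler field is a closed twisted 1-form on $\PP^2\setminus\{g_c=0\}$. Viewing $\sigma$ as a loop in the line $z=0$, we have
$$F(0)=\int_{T\times\{0\}}\eta=\pm2\pi i\int_\sigma\eta'.$$
The four lines of $g_c$ are in general position, so their complement has abelian fundamental group. The first cohomology of a nontrivial rank 1 local system on it thus vanishes. Hence $\eta'$ is exact and $F(0)=0$, contradicting (2.6.2). This completes the proof of Theorem~3.

\sect{3. Examples and Remarks}%
In 3.1--3, $f$ is the polynomial of Corollary~1. It is the first example of 2.3 with $k=4$, $m=15$, $\al=\frac14$, and (2.1.2) holds with $e=2$ and $\al d=n$. So $-\frac14$ is a root, and
\begin{equation}\tag{3.0.1}
f^{-\al}=Pf^{1-\al}\quad\text{for some}\ P\in\D.
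\end{equation}
By (1.3.1) the form $f^{-\al}\Om$ is exact, which gives Corollary~1\,(i).

\hd{3.1. The $p$-adic zeta function.} By homogeneity,
$$\textstyle\int_{\Z_p^5}|f|_p^s=(1-p^{-5-20s})^{-1}J(s),$$
where $J(s)$ is the integral over the primitive vectors. We show that $J(-\frac14)\ne0$.

Give independent exponents $s_1,\dots,s_4$ to $x_1$, $x_2x_3(x_1-x_2-x_3)$, $y_1-x_1$, and $h$. By the resolution in 1.1, $J$ is then a rational function of the $p^{-s_i}$. It is regular at $(-\frac14,\dots,-\frac14)$, since $e_W\ne0$ for all dense edges $W\ne0$. Restrict to the hyperplane $s_1+3s_2+s_3+15s_4=-5$, where $J$ is an integral over $\PP^4(\Q_p)$. Near $(s_2,s_3,s_4)=(-\frac34,-\frac34,-\frac1{10})$, the chart $y_1=1$ expresses $J/(1-p^{-1})$ as the product of convergent integrals
$$\int_{\Q_p}|z|_p^{2+s_1+3s_2}|1-z|_p^{s_3}\,\cdot\int_{\Q_p^2}|uv(1-u-v)|_p^{s_2}\,\cdot\int_{\Q_p}|h(1,t)|_p^{s_4}.$$
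Put $\gamma(a):=(1-p^{a-1})/(1-p^{-a})$. By the $p$-adic Beta formula, the first two factors continue at $s_i=-\frac14$ to
$$\gamma(2)\gamma(\tfrac34)\gamma(-\tfrac74)\qquad\text{and}\qquad\gamma(\tfrac34)^3\gamma(-\tfrac54).$$
For $p>15$ the third continues to
$$\frac{p-15}p+\frac{p-1}p\Bigl(\frac{15}{p^{3/4}-1}+\frac1{p^{11/4}-1}\Bigr).$$
All three are nonzero. So $-\frac14$ is a pole.

\hd{3.2. The complex zeta function.} By (3.0.1) we have $f^s=Pf^{s+1}+(s+\al)vf^s$ with $v\in\OO[s,f^{-1}]$. Multiplying by $\bar f^s$ gives an identity of meromorphic families of distributions
$$|f|^{2s}=P\bigl(f|f|^{2s}\bigr)+(s+\al)\,v\,|f|^{2s}.$$
We compute on the resolution in 1.1. A factor $t^{a-1}\bar t^{\,b-1}$ with $a-b\in\Z$ produces a pole only if both $a$ and $b$ are in $\Z_{\les0}$, and the pole is simple. For $f|f|^{2s}$ all exponents $a$ are positive at $s=-\al$, so there is no pole. For $v|f|^{2s}$ we have $b=e_W$, which lies in $\Z_{\les0}$ only for $W=0$, so the pole is at most simple. This proves Corollary~1\,(ii). For isolated singularities, roots which are not poles were found in \cite{DLY}.

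\hd{3.3. Positive characteristic.} Recall from \cite{MTW} that $\nu_f^J(p^e)$ is the largest $j$ with $f^j\notin J^{[p^e]}$, and that it is congruent modulo $p$ to a root of $b_f(s)$ for $p\gg0$. We can choose $P$ in (3.0.1) with rational coefficients. For $p\gg0$ and $j\in\N$ with $j\equiv-\al$ mod $p$, we then have $f^j=Pf^{j+1}$ in characteristic $p$. Since $P$ preserves $J^{[p^e]}$, it follows that $j\ne\nu_f^J(p^e)$. This proves Corollary~1\,(iii). The same argument applies to all the roots in Theorem~1.

\hd{3.4. A remaining problem.} Theorems~1 and 2 determine the exponents and the ranks for which every root contributes. They do not decide the question for an individual arrangement having a dense edge with $e_W\in\Z_{>0}$, unless Proposition~2.1 or 2.4 applies. By Theorem~3, any criterion covering all such arrangements must involve their moduli.

\end{document}
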